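\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Homomorphisms and ideals of convolution algebras]{Asymptotic Laplace transforms, homomorphisms and non-standard ideals of weighted convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply the vector-valued asymptotic Laplace transform to weighted convolution algebras on the half-line, whose elements need not have a Laplace transform. We prove that every continuous non-zero homomorphism $\varphi$ between two such algebras is injective and that $\inf\supp\varphi(f)=A\inf\supp f$ for some $A\geq0$ and all $f\neq0$. This settles the case $A=0$, which is missing from Grabiner's theory. Further, we construct a continuous radical weight and a function $f\geq0$ with $0\in\supp f$ which generates a proper closed ideal. This answers the standard ideal problem in the negative.
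\end{abstract}

\maketitle

\section{Introduction}

Convolution algebras on $\R_+:=[0,\infty[$ occur in operational calculus and in the Hille--Phillips calculus of semigroups, and they are among the basic examples of radical Banach algebras. Their ideals and homomorphisms were investigated by Allan \cite{Allan}, Bade and Dales \cite{BD}, Domar \cite{Domar81,Domar83}, Dales and McClure \cite{DM}, Ghahramani \cite{Gh}, Grabiner \cite{Gr88,Gr06,Gr09} and Pedersen \cite{Ped}. Accounts of the subject are given in \cite[Section 4.7]{Dales} and \cite{Gr94}.

For a submultiplicative weight $\omega$ let $L^1(\omega)$ be the convolution algebra of all $f$ with $\int_0^\infty|f|\omega\d t<\infty$, and put $\alpha(f):=\inf\supp f$. If $\lim_{t\to\infty}\omega(t)^{1/t}>0$, then the Laplace transform is the Gelfand transform of $L^1(\omega)$. If this limit is $0$, then $\omega$ and $L^1(\omega)$ are called \emph{radical}. In that case there are no characters and the Laplace integral may diverge everywhere, as it does for $f(t)=e^{t^2/2}$ and $\omega(t)=e^{-t^2}$. This is the source of the difficulty in the following two questions.
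\begin{enumerate}
\item[(I)] Is every continuous non-zero homomorphism $\varphi\colon L^1(\omega_1)\to L^1(\omega_2)$ injective? More precisely, is there $A\geq0$ such that $\alpha(\varphi(f))=A\alpha(f)$ for all $f\neq0$?
\item[(II)] Let $\omega$ be radical and $f\in L^1(\omega)$ with $\alpha(f)=0$. Is $f*L^1(\omega)$ dense in $L^1(\omega)$?
\end{enumerate}

Question (I) comes from the work of Grabiner \cite{Gr88}, see also \cite{Gr94}. He attached to $\varphi$ a number $A\geq0$, its \emph{character}, and obtained the formula for $A>0$. In that case $\varphi(f)|_{[0,a]}$ depends only on $f|_{[0,a/A]}$, so Titchmarsh's convolution theorem applies. Homomorphisms with $A=0$ are common, the simplest being
\[
\varphi(f)(x)=\int_0^\infty f(t)\frac{x^{t-1}}{\Gamma(t)}\d t .
\]
For them the whole tail of $f$ influences $\varphi(f)$ arbitrarily close to the origin. Injectivity is still clear if all closed ideals of $L^1(\omega_1)$ are \emph{standard}, i.e.\ of the form $\{f\;|\;\alpha(f)\geq\tau\}$ with $0\leq\tau\leq\infty$, because the kernel of $\varphi$ is prime.

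Question (II) is the \emph{standard ideal problem} for functions whose support starts at $0$. Domar \cite{Domar81,Domar83} proved that all closed ideals are standard if $-\log\omega$ is convex and grows fast enough. Thomas \cite{Thomas} found a non-standard ideal in a radical algebra of power series. Dales and McClure \cite{DM} transferred his example to $\R_+$, but the functions in their ideal vanish near the origin. To the best of our knowledge, both (I) and (II) have remained open for general weights.

A way to transform functions of arbitrary growth is offered by the asymptotic Laplace transform, developed by Lyubich \cite{Lyu}, Komatsu \cite{Kom}, Lumer and Neubrander \cite{LN} and Langenbruch \cite{Lan}. Our starting point is its vector-valued form due to Kruse \cite[Section 7]{Kruse}. A hyperfunction with values in a space $E$ is transformed modulo what is supported further to the right. Cutting it off at a point $a$ changes the transform by a function which decays essentially like $e^{-a\re z}$ \cite[Theorem 7.2, Proposition 7.6]{Kruse}. Modulo such errors, convolution becomes a product and multiplication by the variable becomes a derivative \cite[Propositions 7.10, 7.11]{Kruse}.

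We apply this idea to the homomorphism $\varphi$ itself, viewed as a generalised function with values in $E=L^1(\omega_1)'$. Its transform is a holomorphic family of functionals which are multiplicative up to exponentially small errors. These functionals replace the missing characters. They satisfy an approximate transport equation, and integrating this equation is how we avoid any estimate of the tail of $f$.

Section \ref{sect:not} contains the notation and the classical results that we use. In Section \ref{sect:transform} we introduce the transform of a homomorphism, and in Section \ref{sect:zero} we treat character zero. In Section \ref{sect:support} we answer (I) in the affirmative for all weights, even in a local form where $\varphi(f)$ is a measure known only on one bounded interval (Theorem \ref{thm:main}, Corollary \ref{cor:global}). In Section \ref{sect:ideal} we answer (II) in the negative, with a continuous weight that decreases as fast as we please (Theorem \ref{thm:ideal}). That construction does not use the Laplace transform. It shows that the answer to (I) is not a consequence of a Tauberian theorem.

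\section{Notation and Preliminaries}\label{sect:not}

A \emph{weight} is a Borel function $\omega\colon\R_+\to\,]0,\infty[$ such that $\omega$ and $1/\omega$ are locally bounded and $\omega(s+t)\leq\omega(s)\omega(t)$ for $s,t\geq0$. We write $M(\omega)$ for the convolution algebra of Radon measures $\mu$ on $\R_+$ with $\|\mu\|_\omega:=\int\omega\d|\mu|<\infty$. It contains $L^1(\omega)$ as a closed ideal. The Dirac measure at $t$ is $\delta_t$, and $\|\cdot\|_1$ is the norm of $L^1(\R_+)$.

For $a>0$ let $M_a$ be the Banach algebra of complex Borel measures on $[0,a[$, with the total variation norm $\|\cdot\|$ and the convolution restricted to $[0,a[$. It contains the Volterra algebra $L^1([0,a[)$. We set $\alpha(\mu):=\inf\supp\mu$, with $\alpha(0):=\infty$ on $\R_+$ and $\alpha(0):=a$ in $M_a$. The sets $\{\mu\in M_a\;|\;\alpha(\mu)\geq b\}$ are closed ideals.

For $\mu\in M_a$ we define
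\[
\widehat\mu(z):=\int_{[0,a[}e^{-zx}\d\mu(x),\quad z\in\C,
\]
and denote by $D\mu$ the measure $x\d\mu(x)$. The map $D$ is a bounded derivation of $M_a$. Directly from the definitions we get for $\re z\geq0$
\begin{equation}\label{eq:rules}
|\widehat\mu(z)|\leq\|\mu\|,\quad
|\widehat{\mu*\nu}(z)-\widehat\mu(z)\widehat\nu(z)|\leq e^{-a\re z}\|\mu\|\|\nu\|,\quad
\widehat{D\mu}=-\widehat\mu\,'.
\end{equation}
These are the rules of the asymptotic Laplace transform at the level $a$, with explicit constants.

\begin{thm}[{Titchmarsh, see \cite[Section 4.7]{Dales}}]\label{thm:titch}
Let $a>0$.
\begin{enumerate}
\item[a)] $\alpha(\mu*\nu)=\min(\alpha(\mu)+\alpha(\nu),a)$ for $\mu,\nu\in M_a$.
\item[b)] For $f\in L^1([0,a[)$ the closure of $f*L^1([0,a[)$ consists of all $g\in L^1([0,a[)$ with $\alpha(g)\geq\alpha(f)$.
\end{enumerate}
\end{thm}

\begin{thm}[{Paley--Wiener, see \cite{Levin}}]\label{thm:pw}
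If $0\neq\mu\in M_a$, then
\[
\limsup_{\lambda\to+\infty}\lambda^{-1}\log|\widehat\mu(\lambda)|=-\alpha(\mu).
\]
\end{thm}

We also need the Schwarz--Pick lemma and the two-constants theorem in the following forms.

\begin{lem}\label{lem:pick}
Let $x>0$ and let $q$ be holomorphic with $\re q>0$ on $\{\re w>x/2\}$. Then $|q'(w)|\leq\re q(w)/(\re w-x/2)$ there, and for real $w\geq x$
\[
|q(w)|\geq\frac{x}{2w-x}|q(x)|\quad\text{and}\quad|q'(w)|\leq\frac{2\re q(x)}{x}.
\]
\end{lem}
\begin{proof}
The first inequality is the Schwarz--Pick lemma. It bounds the derivatives of $\log|q|$ and $\log\re q$ on the real axis by $1/(w-x/2)$ in modulus. Integration gives the second inequality and $\re q(w)/(w-x/2)\leq2\re q(x)/x$, hence the third.
\end{proof}

\begin{lem}\label{lem:two}
There is $c\in\,]0,1]$ with the following property. Let $B,N,s>0$ and let $F$ be holomorphic on $\{\re\zeta>0\}$ with $|F|\leq B$ there and $|F|\leq Be^{-N}$ on $[s/2,s]$. Then
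\[
|F(\zeta)|\leq B\exp\Bigl(-cN\frac{s\re\zeta}{(s+|\zeta|)^2}\Bigr),\quad\re\zeta>0.
\]
\end{lem}
\begin{proof}
By scaling let $s=1$. The function $V(\zeta):=\int_{1/2}^1\log\bigl|\frac{\zeta+t}{\zeta-t}\bigr|\d t$ is continuous and bounded on $\{\re\zeta\geq0\}$, harmonic in the interior off $[1/2,1]$, and zero on the imaginary axis and at $\infty$. The maximum principle yields $\log(|F|/B)\leq-NV/\sup V$. Since
\[
\log\Bigl|\frac{\zeta+t}{\zeta-t}\Bigr|=-\frac12\log\Bigl(1-\frac{4t\re\zeta}{|\zeta+t|^2}\Bigr)\geq\frac{2t\re\zeta}{|\zeta+t|^2},
\]
we have $V(\zeta)\geq\frac12\re\zeta/(1+|\zeta|)^2$.
\end{proof}

\begin{rem}\label{rem:norm}
a) For every weight $\omega$ there is $b\in\R$ such that $e^{-bt}\omega(t)$ is bounded. The map $f\mapsto e^{bt}f$ is an algebra isomorphism $L^1(\omega)\to L^1(e^{-bt}\omega)$ that preserves supports. So we may restrict ourselves to bounded weights, for which $L^1(\R_+)$ embeds continuously into $L^1(\omega)$.

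b) Let $\omega$ be bounded and $u(t):=e^{-t}$. The span of the convolution powers $u^{*k}(t)=t^{k-1}e^{-t}/(k-1)!$, $k\in\N$, is dense in $L^1(\omega)$ and in $L^1((1+t)\omega)$. Indeed, an annihilating functional is given by a function of at most linear growth whose Laplace transform vanishes to infinite order at $1$.
\end{rem}

\section{Asymptotic Laplace transform of a homomorphism}\label{sect:transform}

In this section and the next, $\omega$ is a bounded weight, $a>0$, and $\varphi\colon L^1(\omega)\to M_a$ is a continuous non-zero homomorphism such that $\varphi(f)(\{0\})=0$ for all $f$. We set $r:=\varphi(u)$. The letter $C$ denotes varying constants that depend only on $\omega$, $a$ and $\varphi$. We first recall Grabiner's character \cite{Gr88}, with a proof adapted to our local setting.

\begin{prop}\label{prop:char}
We have $\alpha(r)=0$. There is $A\in[0,\infty[$, the \emph{character} of $\varphi$, such that
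\[
\alpha(\varphi(\delta_\tau*u))=\min(A\tau,a),\quad\tau\geq0.
\]
Moreover, $\alpha(\varphi(f))\geq\min(A\tau,a)$ whenever $\alpha(f)\geq\tau$.
\end{prop}
\begin{proof}
Let $\beta(\tau):=\alpha(\varphi(\delta_\tau*u))$. If $\alpha(f)\geq\tau$, then $f$ is the limit of its truncations, which belong to $\delta_\tau*L^1(\R_+)$. By Remark \ref{rem:norm} b), $f$ lies in the closed span of the functions $\delta_\tau*u^{*k}$. Hence $\alpha(\varphi(f))\geq\beta(\tau)$.

For $\tau=0$ this gives $\alpha(\varphi(f))\geq\alpha(r)$ for all $f$, and so $\alpha(r)<a$ as $\varphi\neq0$. From $u*n\one_{[0,1/n]}\to u$ we obtain $\alpha(r)\geq\min(2\alpha(r),a)$. Thus $\alpha(r)=0$.

Theorem \ref{thm:titch} a) and $\varphi(\delta_{s+t}*u)*r=\varphi(\delta_s*u)*\varphi(\delta_t*u)$ imply
\[
\beta(s+t)=\min(\beta(s)+\beta(t),a).
\]
In particular, $\beta$ is non-decreasing. As $\varphi(\delta_t*u)\to r\neq0$ for $t\to0$, there is $t_0>0$ with $\beta(t_0)<a$. So $\beta$ is additive and monotone on $[0,t_0]$, that is $\beta(t)=At$ there. Finally, $\beta(\tau)=\min(n\beta(\tau/n),a)=\min(A\tau,a)$ for large $n$.
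\end{proof}

\begin{defn}
For $z\in\C$ and $f\in L^1(\omega)$ we set
\[
\chi_z(f):=\widehat{\varphi(f)}(z),\quad R(z):=\chi_z(u)=\widehat r(z),\quad\psi(z):=\frac1{R(z)}-1,
\]
the last expression being defined where $R(z)\neq0$.
\end{defn}

The map $z\mapsto\chi_z$ is the Laplace transform, in the sense of \cite[Corollary 7.5]{Kruse}, of the $L^1(\omega)'$-valued hyperfunction on $[0,a]$ defined by $\varphi$. For $\re z\geq0$ the norms $\|\chi_z\|$ and the functions $R$ and $R'$ are bounded by \eqref{eq:rules}. Since $r(\{0\})=0$, we have
\begin{equation}\label{eq:decay}
\sup_{\re z\geq x}|R(z)|\to0,\quad x\to\infty.
\end{equation}
The next lemma says that, on bounded intervals, $\chi_z$ is close to the Laplace transform evaluated at $\psi(z)$.

\begin{lem}\label{lem:symbol}
There are $C_0>0$ and $C_\tau>0$, $\tau\geq1$, with the following property. If $x:=\re z\geq0$ and $|R(z)|>C_0e^{-ax/2}$, then $\re R(z)>0$,
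\begin{equation}\label{eq:sym1}
|\chi_z(\delta_1*u)-R(z)e^{-\psi(z)}|\leq C_1e^{-ax}|R(z)|^{-1},
\end{equation}
and for all $g\in L^1(\R_+)$ with support in $[0,\tau]$
\begin{equation}\label{eq:sym2}
\Bigl|\chi_z(g)-\int_0^\tau g(t)e^{-\psi(z)t}\d t\Bigr|\leq C_\tau e^{-ax}|R(z)|^{-2}\|g\|_1.
\end{equation}
\end{lem}
\begin{proof}
We fix $z$ with $\re z\geq0$ and $R(z)\neq0$, and drop it from the notation. There is $k\in L^\infty(\R_+)$ with $\chi(g)=\int_0^\infty gk\d t$ for $g\in L^1(\R_+)$. The function
\[
H(t):=\chi(\delta_t*u)=e^t\int_t^\infty e^{-s}k(s)\d s
\]
is bounded and Lipschitz continuous, $H(0)=R$, and $H'=H-k$ almost everywhere. Further, $\chi(g*u)=\int_0^\infty gH\d t$. So by \eqref{eq:rules} there is $C_0>0$, independent of $z$, such that $\theta:=H-Rk$ satisfies $\|\theta\|_\infty\leq C_0^2e^{-ax}$. Eliminating $k$, we get
\[
H'=-\psi H+\theta/R.
\]

Suppose that $\re\psi\leq-1$. Then $e^{\psi t}H(t)\to0$ as $t\to\infty$, so $R=-R^{-1}\int_0^\infty e^{\psi t}\theta(t)\d t$ and $|R|^2\leq C_0^2e^{-ax}$. Hence the hypothesis of the lemma forces $\re\psi>-1$, which means $\re R>0$.

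Variation of constants now gives
\[
|H(t)-Re^{-\psi t}|\leq e^\tau\|\theta\|_\infty/|R|,\quad0\leq t\leq\tau.
\]
For $t=1$ this is \eqref{eq:sym1}. Since $k-e^{-\psi t}=(H-Re^{-\psi t}-\theta)/R$ and $|R|\leq C$, we obtain \eqref{eq:sym2} as well.
\end{proof}

\begin{cor}\label{cor:lower}
Let $\varepsilon(x):=2C_0e^{-ax/4}$ for $x>0$.
\begin{enumerate}
\item[a)] The function $R+\varepsilon(x)$ has positive real part on $\{\re w>x/2\}$.
\item[b)] $|R(\lambda)|\geq\lambda^{-3}$ for all sufficiently large real $\lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
Part a) is immediate from Lemma \ref{lem:symbol}. Together with Lemma \ref{lem:pick} it gives $|R(w)|\geq|R(x)|/3-2\varepsilon(x)$ for $w\in[x,2x]$. Hence, if $x$ is large and $|R(x)|\geq e^{-ax/8}$, then $|R|\geq|R(x)|/4$ on $[x,2x]$, and in particular $|R(2x)|\geq e^{-a(2x)/8}$. Arbitrarily large such $x$ exist by Theorem \ref{thm:pw} because $\alpha(r)=0$. Induction over the intervals $[2^jx,2^{j+1}x]$ shows that $\lambda^2|R(\lambda)|$ is bounded below by a positive constant for $\lambda\geq x$.
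\end{proof}

If the Laplace transform $\mathcal Lf$ existed, one would expect $\chi_w(e^{-\zeta t}f)$ to be close to $(\mathcal Lf)(\zeta+\psi(w))$. That expression may be meaningless, but the differential equation it satisfies survives. The algebraic identity behind it is a relative of Ghahramani's description of derivations \cite{Gh}.

\begin{prop}\label{prop:transport}
Let $f\in L^1(\omega)$ and
\[
G(\zeta,w):=\chi_w(e^{-\zeta t}f),\quad\re\zeta\geq0,\;\re w\geq0.
\]
Then $G$ is continuous, $|G|\leq C\|f\|_\omega$, and $G$ is holomorphic in the interior of its domain, where
\begin{equation}\label{eq:transport}
|R(w)^2\partial_wG+R'(w)\partial_\zeta G|\leq Ce^{-a\re w}\bigl(\|f\|_\omega+\|te^{-\zeta t}f\|_\omega\bigr).
\end{equation}
\end{prop}
\begin{proof}
Only \eqref{eq:transport} needs a proof. We claim that
\begin{equation}\label{eq:derivation}
r*r*D\varphi(g)=(Dr)*\varphi(tg),\quad g\in L^1((1+t)\omega).
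\end{equation}
For $g=u^{*k}$ we have $tg=ku^{*(k+1)}$, and both sides equal $k\,r^{*(k+1)}*Dr$. Both sides depend linearly and continuously on $g\in L^1((1+t)\omega)$, so the claim follows from Remark \ref{rem:norm} b).

Now take $g=e^{-\zeta t}f$ with $\re\zeta>0$. Then
\[
\widehat{D\varphi(g)}=-\partial_wG,\quad\widehat{\varphi(tg)}=-\partial_\zeta G,\quad\widehat{Dr}=-R'.
\]
Transforming \eqref{eq:derivation} by means of \eqref{eq:rules} yields \eqref{eq:transport}.
\end{proof}

\section{Homomorphisms of character zero}\label{sect:zero}

In this section we assume in addition that $A=0$. We will integrate \eqref{eq:transport} along the curves on which $\zeta+\psi(w)$ is constant. For this we need points near which $R$ varies enough.

\begin{lem}\label{lem:big}
$\limsup_{\lambda\to+\infty}\lambda^2|R'(\lambda)|=\infty$.
\end{lem}
\begin{proof}
Since $\alpha(\varphi(\delta_1*u))=0$, Theorem \ref{thm:pw} provides $\lambda_n\to\infty$ such that
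\[
\log|\chi_{\lambda_n}(\delta_1*u)|=o(\lambda_n).
\]
By Corollary \ref{cor:lower} b), Lemma \ref{lem:symbol} applies at $\lambda_n$ for large $n$, and the error in \eqref{eq:sym1} is $O(\lambda_n^3e^{-a\lambda_n})$. As $R$ is bounded, we deduce that
\[
0<\re(1/R(\lambda_n))=1+\re\psi(\lambda_n)=o(\lambda_n).
\]

The function $q_n:=1/(R+\varepsilon(\lambda_n))$ has positive real part on $\{\re w>\lambda_n/2\}$. On $[\lambda_n,\lambda_n^4]$ we have $|R|\geq\lambda_n^{-12}$, so $|q_n-1/R|\leq2\varepsilon(\lambda_n)\lambda_n^{24}\to0$ there. Thus $\re q_n(\lambda_n)=o(\lambda_n)$, and Lemma \ref{lem:pick} shows that $\sup_{w\geq\lambda_n}|q_n'(w)|\to0$. Consequently,
\[
\frac1{|R(\lambda_n^4)|}\leq|q_n(\lambda_n)|+o(\lambda_n^4)\leq\lambda_n^3+o(\lambda_n^4)=o(\lambda_n^4).
\]
So $\lambda|R(\lambda)|$ is unbounded as $\lambda\to\infty$. Since $R(\lambda)=-\int_\lambda^\infty R'(s)\d s$ by \eqref{eq:decay}, the same is true for $\lambda^2|R'(\lambda)|$.
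\end{proof}

The points in the next lemma are selected in the manner of P\'olya peaks.

\begin{lem}\label{lem:curve}
There is a sequence $(z_n)$ such that, with
\[
x_n:=\re z_n,\quad d_n:=|R'(z_n)|,\quad\rho_n:=\frac1{|R(z_n)|},\quad s_n:=\frac{x_nd_n\rho_n^2}{1000},
\]
the following holds.
\begin{enumerate}
\item[a)] $x_n\to\infty$, $x_n^2d_n\to\infty$, $\rho_n\to\infty$, $\rho_n=o(x_n)$ and $s_n\leq\rho_n$.
\item[b)] There are $\mathcal C^1$-curves $w_n\colon[0,s_n]\to\{\re w\geq x_n/2\}$ with $w_n(0)=z_n$, $|R'(w_n)|\geq d_n/2$ and $w_n'=-R(w_n)^2/R'(w_n)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:big} there are $X_n\to\infty$ with $X_n^2|R'(X_n)|\to\infty$. Let $S_n$ be the supremum of $(\re z)^3|R'(z)|$ on the strip $0\leq\re z\leq X_n$. We choose $z_n$ in this strip with $x_n^3d_n\geq S_n/2$. Then
\[
x_n^2d_n\geq\frac{S_n}{2X_n}\geq\frac12X_n^2|R'(X_n)|\to\infty,
\]
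and $x_n\to\infty$ because $R'$ is bounded. On the line $\re w=x_n/2$ we have $|R'(w)|\leq8S_n/x_n^3\leq16d_n$. By the maximum principle for bounded functions,
\begin{equation}\label{eq:peak}
|R'(w)|\leq16d_n,\quad\re w\geq x_n/2.
\end{equation}

Corollary \ref{cor:lower} a) and Lemma \ref{lem:pick} give $x_nd_n\leq2|R(z_n)|+2\varepsilon(x_n)$. For large $n$ we have $x_nd_n\geq1/x_n\geq6\varepsilon(x_n)$. After discarding finitely many $n$ we therefore have
\begin{equation}\label{eq:xd}
x_nd_n\leq3|R(z_n)|.
\end{equation}
This implies $\rho_n\leq3x_n/(x_n^2d_n)=o(x_n)$ and $s_n\leq\rho_n$. Further, $\rho_n\to\infty$ by \eqref{eq:decay}.

Let $\Delta$ be the disc $|w-z_n|\leq x_n/200$. By \eqref{eq:peak} and \eqref{eq:xd} we have $|R-R(z_n)|\leq|R(z_n)|/4$ on $\Delta$. Cauchy's inequality on discs of radius $x_n/4$ gives $|R''|\leq64d_n/x_n$ on $\Delta$, hence $|R'|\geq2d_n/3$ there. So $-R^2/R'$ is holomorphic near $\Delta$ and
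\[
\Bigl|\frac{R^2}{R'}\Bigr|\leq\frac{25}{16\rho_n^2}\cdot\frac3{2d_n}\leq\frac3{d_n\rho_n^2}\quad\text{on }\Delta.
\]
Within the time $s_n$ the solution of $w'=-R(w)^2/R'(w)$, $w(0)=z_n$, thus moves by at most $3x_n/1000<x_n/200$. Hence it exists on $[0,s_n]$ and stays in $\Delta$.
\end{proof}

\begin{thm}\label{thm:zero}
If $A=0$, then $\varphi$ is injective.
\end{thm}
\begin{proof}
Let $\varphi(f)=0$ and define $G$ as in Proposition \ref{prop:transport}. Then $G(0,\cdot)=0$. We fix $\tau\geq1$, take the data of Lemma \ref{lem:curve} and omit the index $n$, except on $s_n$. All statements below hold for sufficiently large $n$, and no constant depends on $n$.

(i) Let $0<\sigma\leq s_n$ and $\Phi(s):=G(\sigma-s,w(s))$ for $0\leq s\leq\sigma$. Then $\Phi$ is continuous, $\Phi(0)=G(\sigma,z)$ and $\Phi(\sigma)=0$. For $s<\sigma$ we have
\[
\Phi'(s)=-\frac{R'\partial_\zeta G+R^2\partial_wG}{R'},
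\]
evaluated at $(\sigma-s,w(s))$. So \eqref{eq:transport} yields
\[
|\Phi'(s)|\leq\frac Cde^{-ax/2}\bigl(\|f\|_\omega+\|te^{-(\sigma-s)t}f\|_\omega\bigr).
\]
By Tonelli's theorem $\int_0^\infty\|te^{-st}f\|_\omega\d s=\|f\|_\omega$. Using $1/d\leq x^2$ and $1+s_n\leq x$, we obtain
\begin{equation}\label{eq:small}
|G(\sigma,z)|\leq C\|f\|_\omega x^3e^{-ax/2}\leq e^{-ax/4},\quad0<\sigma\leq s_n.
\end{equation}

(ii) For $v\in[3\rho,6\rho]$ put $\zeta_v:=v-\psi(z)=v+1-1/R(z)$. Then $\re\zeta_v\geq2\rho$ and $s_n+|\zeta_v|\leq9\rho$. We apply Lemma \ref{lem:two} to $G(\cdot,z)$ with $B:=1+C\|f\|_\omega$, $s:=s_n$ and $N:=ax/4$, which is allowed by \eqref{eq:small}. This gives
\[
|G(\zeta_v,z)|\leq B\exp\Bigl(-\frac{caxs_n}{162\rho}\Bigr)=B\exp\Bigl(-\frac{ca\,x^2d}{162000}\,\rho\Bigr)\leq Be^{-2\tau\rho}
\]
since $x^2d\to\infty$.

(iii) Let $f_\tau:=f\one_{[0,\tau]}\in L^1(\R_+)$ and $F(v):=\int_0^\tau f(t)e^{-vt}\d t$. As $\re\zeta_v\geq2\rho$, we have
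\[
|\chi_z(e^{-\zeta_vt}(f-f_\tau))|\leq C\|f\|_\omega e^{-2\tau\rho}.
\]
Lemma \ref{lem:symbol} applies at $z$ because $|R(z)|=1/\rho\geq1/x$. Since $\zeta_v+\psi(z)=v$ and $\rho=o(x)$, the estimate \eqref{eq:sym2} gives
\[
|\chi_z(e^{-\zeta_vt}f_\tau)-F(v)|\leq C_\tau e^{-ax}\rho^2\|f_\tau\|_1\leq e^{-2\tau\rho}.
\]
Combining both estimates with (ii), we find $B'\geq\|f_\tau\|_1$, independent of $n$, such that $|F|\leq B'e^{-2\tau\rho}$ on $[3\rho,6\rho]$.

(iv) We apply Lemma \ref{lem:two} to $F$ with $s:=6\rho$ and $N:=2\tau\rho$. For each fixed $\lambda>0$ we get
\[
|F(\lambda)|\leq B'\exp\Bigl(-\frac{12c\tau\rho^2\lambda}{(6\rho+\lambda)^2}\Bigr)\longrightarrow B'e^{-c\tau\lambda/3},\quad n\to\infty.
\]
By Theorem \ref{thm:pw}, $f$ vanishes almost everywhere on $[0,c\tau/3]$. As $c$ is an absolute constant and $\tau\geq1$ is arbitrary, $f=0$.
\end{proof}

\section{Supports and kernels of homomorphisms}\label{sect:support}

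We now obtain our main result on homomorphisms.

\begin{thm}\label{thm:main}
Let $\omega$ be a weight, $a>0$ and $\varphi\colon L^1(\omega)\to M_a$ a continuous non-zero homomorphism such that $\varphi(f)(\{0\})=0$ for all $f$. Then there is $A\in[0,\infty[$ with
\[
\alpha(\varphi(f))=\min(A\alpha(f),a),\quad0\neq f\in L^1(\omega).
\]
In particular, $\ker\varphi=\{0\}$ if $A=0$, and $\ker\varphi=\{f\;|\;\alpha(f)\geq a/A\}$ if $A>0$.
\end{thm}
\begin{proof}
By Remark \ref{rem:norm} a) we may assume that $\omega$ is bounded. Let $A$ be the character from Proposition \ref{prop:char} and let $f\neq0$.

Let $A=0$ and suppose that $b:=\alpha(\varphi(f))>0$. We compose $\varphi$ with the restriction $M_a\to M_b$. The resulting homomorphism is non-zero because $\alpha(r)=0$. It has character $0$ and maps $f$ to $0$, which contradicts Theorem \ref{thm:zero}.

Let $A>0$, which is the case known from \cite{Gr88}, and let $\tau:=\alpha(f)$. By Proposition \ref{prop:char} it suffices to show $\alpha(\varphi(f))\leq A\tau$ when $A\tau<a$. Fix $b>\tau$. Theorem \ref{thm:titch} b) provides $k_n\in L^1([0,b[)$ with $f*k_n\to\delta_\tau*u$ in $L^1([0,b[)$. With $g_n:=(\delta_\tau*u-f*k_n)\one_{[b,\infty[}$ we have $f*k_n+g_n\to\delta_\tau*u$ in $L^1(\omega)$. Therefore Proposition \ref{prop:char} gives
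\[
A\tau=\alpha(\varphi(\delta_\tau*u))\geq\min\bigl(\alpha(\varphi(f)),Ab,a\bigr).
\]
Since $Ab$ and $a$ exceed $A\tau$, the assertion follows.
\end{proof}

The condition on the atom at $0$ is automatic if $\varphi$ takes values in the Volterra algebra. It is also automatic if $\omega$ is radical, because $f\mapsto\varphi(f)(\{0\})$ is multiplicative. It cannot be dropped in general, as $f\mapsto(\int_0^\infty f\d t)\delta_0$ on $L^1(\R_+)$ shows.

\begin{cor}\label{cor:global}
Let $\omega_1$, $\omega_2$ be weights and $\varphi$ a continuous non-zero homomorphism from $L^1(\omega_1)$ to $L^1(\omega_2)$ or to $L^1_{\mathrm{loc}}(\R_+)$. Then $\varphi$ is injective, and there is $A\in[0,\infty[$ such that
\[
\alpha(\varphi(f))=A\alpha(f),\quad0\neq f\in L^1(\omega_1).
\]
The same holds on $M(\omega_1)$ for any homomorphism $M(\omega_1)\to M(\omega_2)$ that extends $\varphi$.
\end{cor}
\begin{proof}
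For all large $a$ the composition of $\varphi$ with the restriction to $[0,a[$ satisfies the assumptions of Theorem \ref{thm:main}. Testing with functions of small positive $\alpha(f)$ shows that the constant $A$ does not depend on $a$. Letting $a\to\infty$ yields the formula. In particular, $\alpha(\varphi(f))<\infty$, i.e.\ $\varphi(f)\neq0$, for $f\neq0$.

For $0\neq\mu\in M(\omega_1)$ and $g:=\one_{[0,1]}$ we have $\alpha(\varphi(g))=0$. So Theorem \ref{thm:titch} a) gives $\alpha(\varphi(\mu))=\alpha(\varphi(\mu*g))=A\alpha(\mu*g)=A\alpha(\mu)$.
\end{proof}

Corollary \ref{cor:global} answers question (I). The extension to the measure algebras is provided by \cite[Theorems 3.4, 3.6]{Gr88}. The local form of Theorem \ref{thm:main} also gives a uniqueness theorem that needs no growth condition beyond absolute convergence.

\begin{exa}
Let $(X_t)_{t\geq0}$ be a subordinator with zero drift and infinite L\'evy measure, and let $a>0$. Suppose that $f$ is a measurable function with $\int_0^\infty|f(t)|\mathbb P(X_t<a)\d t<\infty$ and
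\[
\int_0^\infty f(t)\,\mathbb P(X_t\in S)\d t=0
\]
for all Borel sets $S\subset[0,a[$. Then $f=0$ almost everywhere.

Indeed, $\mathbb P(X_t=0)=0$ and $\mathbb P(X_t<b)>0$ for all $t,b>0$ (see \cite[Sections 24, 27]{Sato}). Thus $\omega(t):=\mathbb P(X_t<a)$ is a weight, and $g\mapsto\int_0^\infty g(t)\mathbb P(X_t\in\cdot)\d t$ is a homomorphism $L^1(\omega)\to M_a$ as in Theorem \ref{thm:main}. It maps every non-zero $g\geq0$ to a measure whose support contains $0$. Hence $A=0$.
\end{exa}

\section{A non-standard ideal with support starting at zero}\label{sect:ideal}

We turn to question (II). For a continuous weight $\omega$ let $\mathcal C_0(1/\omega)$ be the space of continuous functions $h$ on $\R_+$ with $h(t)/\omega(t)\to0$ as $t\to\infty$. Its dual is $M(\omega)$.

\begin{thm}\label{thm:ideal}
Let $v\colon\R_+\to\,]0,\infty[$ be non-increasing. There are a continuous non-increasing radical weight $\widetilde\omega$ with $\widetilde\omega(0)=1$ and $\widetilde\omega\leq v$ on $[2,\infty[$, a function $0\leq f\in L^1(\widetilde\omega)$ with $f(t)=t$ on $[0,1[$, and a function $0\neq\widetilde h\in\mathcal C_0(1/\widetilde\omega)$ such that
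\[
\int_0^\infty\widetilde h(t)(f*\mu)(t)\d t=0,\quad\mu\in M(\widetilde\omega).
\]
In particular, $\alpha(f)=0$, but $f*L^1(\widetilde\omega)$ is not dense in $L^1(\widetilde\omega)$, not even for the weak$^*$ topology of $M(\widetilde\omega)$.
\end{thm}

The use of a staircase weight and a lacunary generator goes back to Thomas \cite{Thomas}. We work modulo measures supported far to the right and push the error further out at each step. What allows the generator to start at $0$ is the induction hypothesis \eqref{eq:ind} below. It involves all powers of the generator and is reproduced by quasinilpotency alone.

\begin{proof}
We may assume that $v(t)\leq e^{-t^2}$. Let $\eta_n:=2^{-n-2}$ for $n\in\N_0$.

(i) We construct integers $1=N_0<N_1<\dots$ and, successively on the intervals $[0,N_n[$, a function $\omega$ with the following properties. It is positive, non-increasing, constant on each $[k,k+1[$ with $k\in\N_0$, equal to $1$ on $[0,1[$, and $\omega(s+t)\leq\omega(s)\omega(t)$ for $s+t<N_n$.

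Let $B_n$ be the algebra $M_{N_n}$ with the norm $\|b\|:=\int\omega\d|b|$, and let $L_n$ be its ideal of absolutely continuous measures. We write products in these algebras by juxtaposition and put
\[
m_n:=\eta_0^2\one_{[0,1[}+\sum_{j<n}\frac{\eta_j}{\omega(N_j)}\delta_{N_j}\in B_n,
\]
so that $\|m_n\|<1$. Along with $\omega$ we construct $h_n\in L^\infty([0,N_n[)=L_n'$ such that
\begin{equation}\label{eq:ind}
|\langle h_n,m_n^kg\rangle|\leq\eta_n^{2k}\|g\|,\quad k\in\N_0,\;g\in L_n.
\end{equation}
For $n=0$ we take $h_0:=1$. Then \eqref{eq:ind} holds because $\|m_0\|=\eta_0^2$.

(ii) Suppose that step $n$ is complete. The element $m_n$ is quasinilpotent in $B_n$, being the sum of a bounded function and a nilpotent measure. Let $\gamma:=\eta_{n+1}^5$ and choose an integer $K\geq2$ with
\begin{equation}\label{eq:quasinil}
\|m_n^l\|\leq\gamma^l,\quad l\geq K.
\end{equation}
We set $N_{n+1}:=KN_n$. For a parameter $\varepsilon$ with
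\begin{equation}\label{eq:eps}
0<\varepsilon\leq\min\bigl(\omega(N_n-1)^2,\,v(N_{n+1}+1)\bigr),
\end{equation}
to be fixed below, we extend $\omega$ by
\[
\omega(kN_n+y):=\varepsilon^k\omega(y),\quad0\leq k<K,\;0\leq y<N_n.
\]
The extension has the properties listed in (i). To check submultiplicativity at $kN_n+y$ and $k'N_n+y'$, use the induction hypothesis if $y+y'<N_n$, and use $\varepsilon\leq\omega(y)\omega(y')$ otherwise.

Let $w:=\varepsilon^{-1}\delta_{N_n}$. Every element of $B_{n+1}$ can be written uniquely as $\sum_{k<K}w^kb_k$ with $b_k\in B_n$, and its norm is $\sum_{k<K}\|b_k\|$. So, as a Banach space, $B_{n+1}$ is the $\ell^1$-sum of $K$ copies of $B_n$ and does not depend on $\varepsilon$.

The convolution on $\R_+$ of $b,b'\in B_n$ equals $bb'+\delta_{N_n}*\kappa(b,b')$. Here $bb'$ is the product in $B_n$, and $\kappa\colon B_n\times B_n\to B_n$ is a bounded bilinear map independent of $\varepsilon$. Hence the product of $B_{n+1}$ is given by
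\[
(w^kb)(w^lb')=w^{k+l}(bb')+\varepsilon w^{k+l+1}\kappa(b,b'),\quad w^K=0.
\]
As a bounded bilinear map it depends continuously on $\varepsilon\geq0$. For $\varepsilon=0$ it is the product of the Banach algebra $B_n[w]/(w^K)$.

We have $m_{n+1}=m_n+\eta_nw$, and we define
\[
\Bigl\langle h_{n+1},\sum_{k<K}w^kg_k\Bigr\rangle:=\sum_{k<K}\bigl\langle h_n,(-m_n/\eta_n)^kg_k\bigr\rangle,\quad g_k\in L_n,
\]
the products on the right being taken in $B_n$. In these coordinates neither $m_{n+1}$ nor $h_{n+1}$ depends on $\varepsilon$. By \eqref{eq:ind} we have $|\langle h_{n+1},w^kg\rangle|\leq\eta_n^k\|g\|$ for $g\in L_n$. Thus $\|h_{n+1}\|\leq1$ and
\begin{equation}\label{eq:h}
h_{n+1}=h_n\;\text{ on }[0,N_n[,\qquad|h_{n+1}|\leq\eta_n\omega\;\text{ on }[N_n,N_{n+1}[.
\end{equation}

(iii) We first compute with the product for $\varepsilon=0$. For $g\in L_n$ we have $m_{n+1}w^kg=w^km_ng+\eta_nw^{k+1}g$, and $h_{n+1}$ annihilates this element if $k<K-1$. For $k=K-1$ the second term is zero, and the value of $h_{n+1}$ is at most $\eta_n^{1-K}\|m_n^K\|\|g\|$ in modulus. By \eqref{eq:quasinil} we have $\eta_n^{1-K}\|m_n^K\|\leq\eta_n^{1-K}\gamma^K<\eta_{n+1}^{4K}$. Therefore
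\begin{equation}\label{eq:first}
\sup_{g\in L_{n+1},\,\|g\|\leq1}|\langle h_{n+1},m_{n+1}g\rangle|<\eta_{n+1}^{4K}.
\end{equation}
For $j\geq2K$ the binomial formula, \eqref{eq:quasinil} and $\eta_{n+1}\leq1/8$ give
\begin{equation}\label{eq:second}
\|m_{n+1}^j\|\leq\sum_{i<K}\binom ji\|m_n^{j-i}\|\leq2^j\gamma^{j/2}<\eta_{n+1}^{2j}.
\end{equation}

By continuity we can now fix $\varepsilon>0$ satisfying \eqref{eq:eps} such that \eqref{eq:first} and the finitely many inequalities $\|m_{n+1}^j\|<\eta_{n+1}^{2j}$, $2K\leq j<4K$, remain true. Every integer $j\geq2K$ is a sum of integers from $[2K,4K[$. So $\|m_{n+1}^j\|<\eta_{n+1}^{2j}$ for all $j\geq2K$.

This verifies \eqref{eq:ind} at step $n+1$. For $k=0$ and $k\geq2K$ it follows from $\|h_{n+1}\|\leq1$ and the last estimate. For $1\leq k<2K$ it follows from \eqref{eq:first}, applied to $m_{n+1}^{k-1}g$, because $\|m_{n+1}\|<1$.

(iv) The induction yields a weight $\omega$ on $\R_+$. The measures $m_n$ converge in $M(\omega)$ to a positive measure $m$. By \eqref{eq:h} the functions $h_n$ define a function $h$ with $|h|\leq\omega$, $h=1$ on $[0,1[$ and $|h|\leq\eta_n\omega$ on $[N_n,\infty[$.

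Let $g\in L^1(\omega)$ have compact support. For $n\geq1$ we have $\supp m_n\subset[0,N_{n-1}]$ and $N_n\geq2N_{n-1}$. Hence $m_n*g$ is supported in $[0,N_n[$ for large $n$, and $|\langle h,m_n*g\rangle|\leq\eta_n^2\|g\|_\omega$ by \eqref{eq:ind}. Letting $n\to\infty$ and using density, we conclude that
\begin{equation}\label{eq:ann}
\langle h,m*g\rangle=0,\quad g\in L^1(\omega).
\end{equation}

We set
\[
f:=16\,m*\one_{[0,1[}\quad\text{and}\quad\widetilde h(t):=\int_0^1h(t+s)\d s.
\]
Then $0\leq f\in L^1(\omega)$ and $f(t)=t$ on $[0,1[$. The function $\widetilde h$ is continuous with $\widetilde h(0)=1$, and $\widetilde h(t)/\omega(t)\to0$ since $\omega$ is non-increasing. For $\mu\in M(\omega)$ we get from \eqref{eq:ann}
\begin{equation}\label{eq:ann2}
\langle\widetilde h,f*\mu\rangle=16\langle h,m*\one_{[0,1[}*\one_{[0,1[}*\mu\rangle=0.
\end{equation}

(v) It remains to make the weight continuous. We choose $\ell_k\in\,]0,1/2]$, $k\in\N$, with $\ell_{k+1}\leq\ell_k/2$ and $\int_k^{k+\ell_k}f\d t\leq2^{-k}$. Let $\widetilde\omega$ be the continuous function which equals $\omega(k-1)$ on $[k,k+\ell_k/2]$, is affine on $[k+\ell_k/2,k+\ell_k]$, and equals $\omega$ elsewhere. It is non-increasing, $\omega\leq\widetilde\omega\leq1$, and $f\in L^1(\widetilde\omega)$.

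If $t\geq2$ and $t-1\in[N_n,N_{n+1}[$, then by \eqref{eq:eps}
\[
\widetilde\omega(t)\leq\omega(t-1)\leq\omega(N_n)\leq v(N_{n+1}+1)\leq v(t).
\]
In particular, $\widetilde\omega(t)^{1/t}\to0$.

We show that $\widetilde\omega(s+t)\leq\widetilde\omega(s)\widetilde\omega(t)$. Let $i$ and $j$ be the integer parts of $s$ and $t$. The inequality follows from monotonicity if $i=0$ or $j=0$, and it is clear if $\widetilde\omega(s+t)=\omega(s+t)$. Otherwise $s+t\in[k,k+\ell_k]$ with $k\in\{i+j,i+j+1\}$, and $\widetilde\omega(s+t)\leq\omega(k-1)$. If $k=i+j+1$, then
\[
\omega(k-1)\leq\omega(i)\omega(j)\leq\widetilde\omega(s)\widetilde\omega(t).
\]
If $k=i+j$, then $s-i\leq\ell_k\leq\ell_i/2$, so $\widetilde\omega(s)=\omega(i-1)$ and
\[
\omega(k-1)\leq\omega(i-1)\omega(j)\leq\widetilde\omega(s)\widetilde\omega(t).
\]

Finally, $\omega\leq\widetilde\omega$ implies $M(\widetilde\omega)\subset M(\omega)$ and $\widetilde h\in\mathcal C_0(1/\widetilde\omega)$. So \eqref{eq:ann2} completes the proof.
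\end{proof}

Theorem \ref{thm:ideal} answers question (II). It strengthens the result of Dales and McClure \cite{DM} by providing a non-standard ideal whose support starts at $0$. It also shows that no rate of decay can take the place of the convexity assumption in Domar's theorem. We close with a consequence of the two main theorems taken together.

\begin{cor}
Let $\widetilde\omega$ and $f$ be as in Theorem \ref{thm:ideal} and let $I$ be the closure of $f*L^1(\widetilde\omega)$. Then $L^1(\widetilde\omega)/I$ is a non-zero radical Banach algebra which admits no continuous non-zero homomorphism into any $M_a$ or into any weighted convolution algebra $L^1(\omega_2)$.
\end{cor}
\begin{proof}
The quotient is non-zero by Theorem \ref{thm:ideal}, and $f\in I$ since $f*n\one_{[0,1/n]}\to f$. A homomorphism as in the statement would give, for some $a>0$, a continuous non-zero homomorphism $\varphi\colon L^1(\widetilde\omega)\to M_a$ with $\varphi(f)=0$. Its values have no atom at $0$ because $\widetilde\omega$ is radical. Then Theorem \ref{thm:main} and $\alpha(f)=0$ imply $\alpha(\varphi(f))=0<a$, a contradiction.
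\end{proof}

\end{document}
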